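# Global subelliptic estimates: optimal exponents, optimal constants, and a criterion beyond quadratic symbols

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, for each accretive quadratic operator, the optimal exponent in the global subelliptic estimate of Pravda-Starov and of Hitrik, Pravda-Starov and Viola. In the non-elliptic case we also determine the optimal constant. We then find the exact asymptotics of the resolvent norm on the imaginary axis. The proofs rest on a two-sided comparison with a family of Hardy inequalities along Hamiltonian trajectories. This comparison holds for a class of non-quadratic symbols, where it gives a necessary and sufficient condition for subelliptic estimates that are uniform along the imaginary axis.

## 1. Introduction

### 1.1 Known results

Write $X=(x,\xi)\in\mathbb R^{2n}$ and $\Lambda=(1+x^2+D_x^2)^{1/2}$. Unlabelled norms are $L^2$ norms. For a symbol $p=a+ib$ with $a\ge0$ and $b$ real, let $P=p^w$, and let $\chi_t$ be the flow of $H_b=b_\xi\cdot\partial_x-b_x\cdot\partial_\xi$. For $r>0$ we study
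$$\|\Lambda^r u\|\le K\|(P-i\lambda)u\|+C\|u\|,\qquad u\in\mathcal S(\mathbb R^n),\tag{1}$$
either at $\lambda=0$ or uniformly in $\lambda\in\mathbb R$. The *optimal constant* is the infimum of those $K$ for which (1) holds with some $C$.

If $p=q$ is a quadratic form with Hamilton map $F$, then $\chi_t=e^{tH}$ with $H=2\operatorname{Im}F$, and $a(X)=|LX|^2$ for a real matrix $L$. Put
$$E_0=\mathbb R^{2n},\qquad E_j=\bigcap_{i<j}\ker LH^i.$$
The singular space is $S=E_{2n}$, and $k_0$ is the least $k\ge0$ with $E_{k+1}=S$.

- If $S=\{0\}$, then (1) holds with $r=2/(2k_0+1)$. This result of Pravda-Starov [PS] is the main theorem of Hitrik, Pravda-Starov and Viola [HPSV]. It holds uniformly in $\lambda$ [HPSV, (3.22)].
- The strongest general result that I know is due to Alphonse and Bernier [AB]. For any $S$, with $p_k(X)=\sum_{j\le k}a((\operatorname{Im}F)^jX)$, they prove
$$\sum_{k\le k_0}\|(1+p_k^w)^{1/(2k+1)}u\|\le C_q(\|q^wu\|+\|u\|).\tag{2}$$
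They describe (2) as expected to be optimal, and leave non-quadratic symbols open.
- If $S=\{0\}$, then $\|(q^w-i\lambda)^{-1}\|=O(|\lambda|^{-1/(2k_0+1)})$ [OPPS]. Exact resolvent asymptotics are known in dimension one [BM, AS].
- For Kramers–Fokker–Planck operators, anisotropic estimates are known for non-quadratic potentials [HePS], and the resolvent is $O(|\lambda|^{-1/2})$; see [ABL] and its references.

### 1.2 The sharp form of the quadratic estimate

For a polynomial $\Pi\ge0$ on $\mathbb R$, set
$$\mathfrak n(\Pi)=\sup_{0\ne\phi\in C_c^\infty}\frac{\|\phi\|}{\|\phi'+\Pi\phi\|},\qquad \kappa_k=\sup\{\mathfrak n(\pi^2):\pi\text{ real and monic of degree }k\}.$$
The constants $\kappa_k$ are finite (§5). By Fourier transformation, $\kappa_1=\|(D_x^2+ix)^{-1}\|$.

Once $k$ is fixed, write $Y=Y_0+\dots+Y_k$, with $Y_j\in E_j\ominus E_{j+1}$ for $j<k$ and $Y_k\in E_k$. Define
$$D_\rho Y=\sum_{j\le k}\rho^{j+1/2}Y_j,\qquad \Pi_Y(s)=\Big|\sum_{j\le k}\frac{s^j}{j!}LH^jY_j\Big|^2.$$

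**Theorem 1.** Let $q=a+ib$ be a quadratic form with $a\ge0$.

**(i)** Suppose $S=\{0\}$ and $k=k_0\ge1$. The largest exponent for which (1) holds uniformly in $\lambda$ is $r=2/(2k+1)$. For this $r$ the optimal constant is
$$\kappa_k\,(k!/\gamma_0)^{r},\qquad \gamma_0=\min\{|LH^kY|:Y\in E_k,\ |Y|=1\}.$$

**(ii)** Let $\lambda=0$. If $S\cap b^{-1}(0)\ne\{0\}$, then (1) fails for every $r>0$. Otherwise put
$$k_1=\min\{k\ge0:E_{k+1}\cap b^{-1}(0)=\{0\}\}\le k_0.$$
Then (1) holds if and only if $r\le 2/(2k_1+1)$.

**(iii)** If $k=k_1\ge1$, $r=2/(2k+1)$ and $\lambda=0$, the optimal constant is $\sup_{Y\in\mathcal Z}\mathfrak n(\Pi_Y)$, where
$$\mathcal Z=\{Y:\ |Y_k|=1,\ \ Y=\lim Y^\nu\text{ with }b(D_{\rho_\nu}Y^\nu)=0,\ \rho_\nu\to\infty\}.$$
It is at most
$$\kappa_k\,(k!/\gamma_1)^r,\qquad \gamma_1=\min\{|LH^kY|:Y\in E_k,\ |Y|=1,\ b(Y)=0\},$$
with equality if $k=1$ or if $b|_{E_k}$ is nondegenerate.

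**Example.** For $n\ge2$ let
$$q=x_1^2+i\Big(-\xi_1^2+\sum_{j\ge2}(x_j^2+\xi_j^2)+\sum_{j<n}x_jx_{j+1}\Big).$$
The space $E_j$ is defined by the vanishing of the first $j$ of the coordinates $x_1,\xi_1,x_2,\xi_2,\dots$. Thus $S=\{0\}$ and $k_0=2n-1$. The form $b$ is indefinite on $E_1$ and positive definite on $E_2$, so $k_1=1$. The exponent of $\Lambda$ given by [HPSV] and (2) is $2/(4n-1)$. The optimal one is $2/3$. For $n=2$ the optimal constant is $2^{-1/3}\kappa_1$.

**Theorem 2.** Suppose $S=\{0\}$ and $a(Y)=0\le b(Y)$ for some $Y\neq0$. Take $k=k_0$. There is an integer $d$ with $2\le d\le2k_0+1$ such that $\max_{|Y|=1}b(D_\rho Y)\asymp\rho^d$ as $\rho\to\infty$. Moreover,
$$\lim_{\lambda\to+\infty}\lambda^{1/d}\|(q^w-i\lambda)^{-1}\|=\sup_{Y\in\mathcal G}\mathfrak n(\Pi_Y)\in(0,\infty),$$
where $\mathcal G$ is the set of limits of sequences $Y^\nu$ with $b(D_{\rho_\nu}Y^\nu)\ge\rho_\nu^d$ and $\rho_\nu\to\infty$.

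The set $\mathcal G$ is computed in §7. For $\lambda\to-\infty$, replace $q$ by $\bar q$.

### 1.3 Non-quadratic symbols

Let $\mathcal A$ be the class of smooth $p=a+ib$ with $a\ge0$, $\nabla b=O(\langle X\rangle)$, and
$$|\partial^\alpha a|\le C_\alpha,\qquad|\partial^\alpha b|\le C_\alpha(1+a)^{1/2}\qquad(|\alpha|\ge2).$$
Put
$$g(y)=\pi^{-n/4}e^{-|y|^2/2},\qquad \tau_Xh(y)=e^{i\xi\cdot(y-x/2)}h(y-x),\qquad g_X=\tau_Xg.$$
The transform $Tu(X)=(2\pi)^{-n/2}(u,g_X)$ is an isometry into $L^2(\mathbb R^{2n})$ and preserves Schwartz functions.

For a polynomially bounded Borel weight $W\ge0$ and $\mu\ge1$, let $\mathcal Q(W,\mu)$ and $\mathcal C(W,\mu)$ be the least constants in $[0,\infty]$ such that
$$\|WTu\|\le\mathcal Q\,\|(P+\mu-i\lambda)u\|\qquad(u\in\mathcal S,\ \lambda\in\mathbb R),$$
$$\|W(\chi_tX)\phi\|_{L^2_t}\le\mathcal C\,\|\phi'+(a(\chi_tX)+\mu)\phi\|_{L^2_t}\qquad(\phi\in C_c^\infty(\mathbb R),\ X\in\mathbb R^{2n}).$$
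Define $\widetilde W\ge0$ by $\widetilde W^2=W^2*(2\pi)^{-n}e^{-|\cdot|^2/2}$.

**Theorem 3.** Let $p\in\mathcal A$. There are $C,\mu_0$, depending only on $n$ and finitely many $C_\alpha$, such that for every $W$ and every $\mu\ge\mu_0$,
$$(1+C\mu^{-1/2})^{-1}\,\mathcal C(\widetilde W,\mu)\le\mathcal Q(W,\mu)\le(1+C\mu^{-1/2})\,\mathcal C(W,\mu).$$

If $W^2$ is subharmonic, as it is for $W=\langle X\rangle^r$, then $\widetilde W\ge W$. In that case $\mathcal Q$ and $\mathcal C$ agree up to a factor $1+O(\mu^{-1/2})$.

**Corollary 4.** Let $p\in\mathcal A$ and $r>0$. Then (1) holds uniformly in $\lambda$ if and only if there is $A>0$ such that
$$\int_0^{A|X|^{-r}}a(\chi_tX)\,dt\ge1\quad\text{for all sufficiently large }|X|.$$

Call $W>0$ *moderate* if $W(X)\le CW(Y)\langle X-Y\rangle^C$ for some $C$. Such a weight satisfies $W\le C'\widetilde W$.

**Theorem 5.** Let $p\in\mathcal A$ and $a=|L|^2$, where $L:\mathbb R^{2n}\to\mathbb R^{2n}$ is smooth and $|H_b^NL|\le A\sum_{j<N}|H_b^jL|$. Put
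$$m=1+\sum_{j<N}|H_b^jL|^{2/(2j+1)}.$$
Then, uniformly in $\lambda$,
$$\|mTu\|\le C(\|(P-i\lambda)u\|+\|u\|),\tag{3}$$
where $C$ depends only on $n,N,A$ and finitely many $C_\alpha$. A moderate weight $W$ can replace $m$ in (3), with some constant, if and only if
$$[W]^2:=\sup_X\frac1{m(X)}\int_0^{1/m(X)}W(\chi_tX)^2\,dt<\infty.$$

The hypotheses hold with $N=2n$ for every quadratic form $q$ with $a\ge0$. In that case:

- if $|q(X)|\le|X|^2$, the constant in (3) depends only on $n$;
- for a nonzero quadratic form $c\ge0$ and $\beta>0$, the weight $(1+c)^\beta$ can replace $m$ if and only if $c|_{E_{k+1}}=0$ and $\beta\le1/(2k+1)$ for some $k\ge0$.

By (9) below, (2) therefore holds with a constant that is uniform over bounded sets of forms, even where $S$ and $k_0$ jump. Its exponents are optimal for estimates uniform in $\lambda$. The example above shows that they need not be optimal at $\lambda=0$.

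**Theorem 6.** Let $P=-\Delta_v+|v|^2+v\cdot\partial_x-\nabla\Phi(x)\cdot\partial_v$, where $\Phi$ is real and smooth with bounded derivatives of every order $\ge2$. Then
$$\lim_{|\lambda|\to\infty}|\lambda|^{1/2}\|(P-i\lambda)^{-1}\|=\sup_{c>0}\mathfrak n(cs^2+c^{-1}).$$
The limit depends on neither the potential nor the dimension.

**Sources of the method.** The reduction to a transport equation by a phase space transform is due to Tataru [T]; see also [KT] and [MMT, §3]. Superposing coherent states along a trajectory is classical [PU]. Integration over $\lambda$ is the device used in Kato's theory of smooth operators. The exponent in Theorem 1(ii) is the one suggested by the theory of operators of principal type [DSZ]. Estimate (3) was already known, in operator form, for a fixed quadratic form and for Fokker–Planck operators. To my knowledge, the classification of exponents, the optimal constants, the asymptotics in Theorems 2 and 6, the uniformity in $q$, and the necessary and sufficient conditions are new.

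## 2. Wave packets

Let $p\in\mathcal A$ and put
$$\theta=b-\tfrac12X\cdot\nabla b,\qquad \mathcal L=H_b+a+i\theta,\qquad\omega=\langle X\rangle^{-2n-2}.$$
For quadratic forms, $\theta=0$.

**Lemma 7.** With $H_b$ acting on the parameter $X$,
$$(H_b+P)g_X=(a+i\theta)(X)\,g_X+\tau_Xh_X,\tag{4}$$
where $(1+a(X))^{-1/2}h_X$ is bounded in $\mathcal S$. Moreover, for $u\in\mathcal S$,
$$\|TPu-\mathcal LTu\|\le C_1\|(1+a)^{1/2}Tu\|,\tag{5}$$
$$|p-i\lambda|\,|Tu|\le|T(P-i\lambda)u|+C_1\big((1+a)^{1/2}+|\nabla b|\big)\,(\omega*|Tu|).\tag{6}$$
The constant $C_1$ depends only on $n$ and finitely many $C_\alpha$.

*Proof.* Since $a\ge0$, we have $|\nabla a|^2\le2\|a''\|_\infty a$. Hence $(1+a)^{1/2}$ is Lipschitz. The Taylor remainder $R_X(Z)=p(X+Z)-p(X)-\nabla p(X)\cdot Z$ therefore satisfies
$$|\partial^\alpha_ZR_X|\le C'_\alpha(1+a(X))^{1/2}\langle Z\rangle^3\quad\text{for all }\alpha.$$
Write $Z^w=(y,D_y)$. Translation covariance of the Weyl calculus, and differentiation of $\tau_X$, give
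$$Pg_X=\tau_X\big(p(X)+\nabla p(X)\cdot Z^w+R_X^w\big)g,$$
$$H_bg_X=-i\tau_X\big(\nabla b(X)\cdot Z^w+\tfrac12X\cdot\nabla b(X)\big)g.$$
Adding these proves (4), with $h_X=(\nabla a(X)\cdot Z^w+R_X^w)g$.

For $h,h'$ in a bounded subset of $\mathcal S$,
$$|(\tau_Xh,\tau_Yh')|\le C\omega(X-Y).\tag{7}$$
Thus $|(u,\tau_Xh)|=|(Tu,T\tau_Xh)|\le C(\omega*|Tu|)(X)$. Pairing $u$ with the formula for $Pg_X$, written for $\bar p$, gives (6). Pairing $u$ with (4), written for $\bar p$, gives
$$|TPu-\mathcal LTu|\le C(1+a)^{1/2}(\omega*|Tu|).$$
Finally, $(1+a(X))^{1/2}\le C(1+a(Y))^{1/2}\langle X-Y\rangle$ and $\langle\cdot\rangle\omega\in L^1$. Young's inequality gives (5). ∎

We also need two comparisons of norms. First, for $r,\varepsilon>0$,
$$\big|\,\|\Lambda^ru\|-\|\langle X\rangle^rTu\|\,\big|\le\varepsilon\|\Lambda^ru\|+C_\varepsilon\|u\|.\tag{8}$$
Indeed, $T$ maps the Hermite function of index $\alpha$ to a multiple of $(x-i\xi)^\alpha e^{-|X|^2/4}$. So $T^*\langle X\rangle^{2r}T$ is diagonal in the Hermite basis, with eigenvalues
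$$\frac1{\Gamma(|\alpha|+n)}\int_0^\infty(1+2t)^rt^{|\alpha|+n-1}e^{-t}dt\sim(2|\alpha|)^r.$$
The eigenvalues of $\Lambda^{2r}$ have the same asymptotics, which proves (8).

Second, for a quadratic form $c\ge0$ and $0\le\beta\le1$,
$$\|(1+c^w)^\beta u\|\asymp\|(1+c)^\beta Tu\|,\tag{9}$$
uniformly for $c$ in bounded sets. For $\beta=1$ this follows from (5) with $p=c$, since $c^w\ge0$. By (7), $TT^*$ is bounded on $L^2((1+c)^2dX)$, because its kernel in fact has Gaussian decay. Complex interpolation applied to $T$ and $T^*$ gives (9).

## 3. Proof of Theorem 3 and Corollary 4

**Upper bound.** Let $\mu\ge\mu_0=\max(1,4C_1^2)$. Put $f=(P+\mu-i\lambda)u$, $U=Tu$ and $E=\|(a+\mu)^{1/2}U\|$. Since $H_b$ is divergence free, (5) gives
$$E^2=\operatorname{Re}((\mathcal L+\mu-i\lambda)U,U)\le(\|f\|+C_1E)\,\mu^{-1/2}E.$$
So $E\le2\mu^{-1/2}\|f\|$. Consequently
$$\mu\|u\|\le2\|f\|,\qquad\|(\mathcal L+\mu-i\lambda)U\|\le(1+2C_1\mu^{-1/2})\|f\|.\tag{10}$$

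Choose $\zeta\in C_c^\infty(\mathbb R)$ with $\|\zeta\|=1$ and $\|\zeta'\|\le\varepsilon$. Apply the inequality defining $\mathcal C(W,\mu)$ to
$$\phi(t)=\zeta(t)\exp\Big(i\int_0^t(\theta(\chi_sX)-\lambda)\,ds\Big)U(\chi_tX),$$
and take $L^2$ norms in $X$. Since $\chi_t$ preserves volume,
$$\|WU\|\le\mathcal C(W,\mu)\big(\|(\mathcal L+\mu-i\lambda)U\|+\varepsilon\|U\|\big).$$
Let $\varepsilon\to0$ and use (10).

**Lower bound.** Fix $X$ and $\phi\in C_c^\infty$. Put $V(t)=a(\chi_tX)+\mu$ and
$$G(t)=\phi(t)\exp\Big(-i\int_0^t\theta(\chi_sX)\,ds\Big)g_{\chi_tX},\qquad u_\lambda=\int e^{i\lambda t}G(t)\,dt\in\mathcal S.$$
Then $(P+\mu-i\lambda)u_\lambda=\int e^{i\lambda t}(\partial_t+P+\mu)G\,dt$. Apply the inequality defining $\mathcal Q$ to $u_\lambda$, square, and integrate in $\lambda$. Since $\|WTg_Y\|=\widetilde W(Y)$, Plancherel's theorem and (4) give
$$\|\widetilde W(\chi_tX)\phi\|\le\mathcal Q\,\|(\partial_t+P+\mu)G\|_{L^2_{t,y}}\le\mathcal Q\big(\|\phi'+V\phi\|+C\|V^{1/2}\phi\|\big).$$
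The identity $\|V^{1/2}\phi\|^2=\operatorname{Re}(\phi'+V\phi,\phi)$ gives $\|V^{1/2}\phi\|\le\mu^{-1/2}\|\phi'+V\phi\|$. This proves Theorem 3. ∎

We record two consequences of (10). For any $\mu\ge\mu_0$, the constant $\mathcal Q(W,\mu)$ is comparable to the best $C$ in the $\lambda$-uniform estimate $\|WTu\|\le C(\|(P-i\lambda)u\|+\|u\|)$. Also, taking $\mu$ large,
$$\|(\mathcal L-i\lambda)Tu\|\le(1+\varepsilon)\|(P-i\lambda)u\|+C_\varepsilon\|u\|.\tag{11}$$

**The Hardy inequality.** The range of $\partial_t+V$ on $C_c^\infty$ is dense in $L^2$, because $e^{\int V}\notin L^2$. Hence $\mathcal C(W,\mu)$ is the supremum over $X$ of the norms of the operators with kernels
$$W(\chi_tX)\,e^{-\int_{t'}^tV}\,1_{t'<t}.\tag{12}$$
Muckenhoupt's theorem [M] says that the norm of a kernel $f_1(t)f_2(t')1_{t'<t}$ lies between $B$ and $2B$, where $B=\sup_{t_0}\|f_1\|_{L^2(t_0,\infty)}\|f_2\|_{L^2(-\infty,t_0)}$. We only need the elementary lower bound. It gives, for $h\le1$,
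$$\mathcal C(W,\mu)^2\ge h\,e^{-2\int_{-h}^hV}\int_0^hW(\chi_tX)^2dt.\tag{13}$$

**Proof of Corollary 4.** By Theorem 3 and (8), the uniform estimate (1) is equivalent to $\mathcal C(\langle X\rangle^r,\mu)<\infty$, for any one $\mu\ge\mu_0$. The function $w(t)=\langle\chi_tX\rangle^r$ satisfies $|w'|\le C_0w$.

Suppose $\mathcal C<\infty$. If $\ell=A|X|^{-r}\le1$ and $\int_0^\ell a(\chi_tX)dt<1$, apply (13) at $\chi_{\ell/2}X$ with $h=\ell/2$. This gives $\mathcal C\ge cA$, with $c>0$ independent of $A$ and $X$. So the stated condition holds for any $A>\mathcal C/c$.

Conversely, assume the condition and take $\mu\ge\max(\mu_0,C_0)$. Since $V\ge1$, we may enlarge $A$ so that $\int_t^{t+A/w(t)}V\ge1$ for all $t$ and $X$. On each such interval, $\int w\le Ae^{C_0A}$. Cutting $[t',t]$ into consecutive intervals of this type gives
$$\int_{t'}^tV\ge c\int_{t'}^tw-1.$$
Also $\int_{t'}^tV\ge C_0(t-t')\ge\log(w(t)/w(t'))$. Averaging these two bounds shows that the kernel (12) is at most
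$$C\,w(t)^{1/2}w(t')^{1/2}\exp\Big(-\frac c2\int_{t'}^tw\Big)1_{t'<t}.$$
The unitary change of variable $s=\int w\,dt$ turns this into convolution with an integrable function independent of $X$. ∎

## 4. Proof of Theorem 5

Fix $X$. Put $y(t)=L(\chi_tX)$, $V=\mu_0+|y|^2$ and $m(t)=m(\chi_tX)$. For every closed interval $I$ of length $h\le1$ and every $t\in I$,
$$\int_I|y|^2\asymp\sum_{j<N}h^{2j+1}|y^{(j)}(t)|^2,\tag{14}$$
with constants depending only on $n,N,A$.

To prove this, rescale $I$ to $[0,1]$. The inequality $|y^{(N)}|\le A\sum_{j<N}|y^{(j)}|$ is preserved. By Gronwall's lemma, the values of $\sum_{j<N}|y^{(j)}|$ at any two points are comparable. This gives the upper bound. If the lower bound failed, there would be a sequence with these values comparable to $1$ and with $L^2$ norms tending to zero. It is bounded in $C^N$, so a subsequence converges to $0$ in $C^{N-1}$, a contradiction.

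By (14), $\int_{t-h}^tV\ge chV(t)$ for $h\le1$. Consider the kernel $V(t)e^{-\int_{t'}^tV}1_{t'<t}$. Its integral in $t$ is at most $1$. Its integral in $t'$ is at most
$$\int_0^1V(t)e^{-chV(t)}dh+V(t)e^{-cV(t)}\int_0^\infty e^{-h}dh\le C.$$
Schur's test gives
$$\|V\phi\|+\|\phi'\|\le C\|\phi'+V\phi\|.\tag{15}$$

Now let $I$ have length $1/m(t)$ and have $t$ as an endpoint. By (14) and the definition of $m$, we have $\int_IV\asymp1$. Applying (14) at the other points of $I$ shows that $m\le Cm(t)$ on $I$. Thus $[m]\le C$. Furthermore,
$$\sup_I|\phi|\le C\int_I(V|\phi|+|\phi'|).$$
For $I=[t,t+1/m(t)]$, Cauchy–Schwarz therefore gives
$$\int_IW(\chi_sX)^2|\phi|^2ds\le C[W]^2\int_I(|V\phi|^2+|\phi'|^2).$$
Sum over consecutive intervals covering $\operatorname{supp}\phi$ and use (15). This yields $\mathcal C(W,\mu_0)\le C[W]$. The reverse inequality follows from (13) with $h=1/m(X)$. Theorem 3 now gives (3) and the characterization of moderate weights.

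For a quadratic form, $H_b^jL(X)=LH^jX$. The Cayley–Hamilton theorem gives the hypothesis with $N=2n$. If $|q(X)|\le|X|^2$, then $\|H\|\le2$, so $A$ and the $C_\alpha$ depend only on $n$.

Finally let $W=(1+c)^\beta$. If $c|_{E_{k+1}}=0$, then $c\le C\sum_{j\le k}|LH^jX|^2\le Cm^{2k+1}$, which proves sufficiency. Conversely, let $Y\in E_j$ with $c(Y)>0$, and let $R\ge1$. Then $m(RY)\le CR^{2/(2j+1)}$. The mean of $W(\chi_tRY)^2$ over $[0,h]$ is at least $c'R^{4\beta}$, uniformly for $0<h\le1$. So $[W]<\infty$ forces $\beta\le1/(2j+1)$. Take $k$ to be the largest $j$ with $c|_{E_j}\ne0$. ∎

## 5. Reduction to model operators

Let $\Pi\ge0$ be a nonzero polynomial with leading term $cs^{2j}$. By equivalence of norms on polynomials,
$$\int_{s'}^s\Pi\ge c_j\,c\,(s-s')^{2j+1}\qquad(s'<s).$$
So the kernel $e^{-\int_{s'}^s\Pi}1_{s'<s}$ defines a bounded operator. As in §3, its norm is $\mathfrak n(\Pi)$. Hence $\kappa_k<\infty$, and $\mathfrak n(\Pi)$ decreases when $\Pi$ increases. A dilation gives
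$$\sup_{\pi\text{ monic of degree }k}\mathfrak n(c\pi^2)=\kappa_kc^{-1/(2k+1)}.\tag{16}$$

Put $V_{X,\rho}(s)=\rho^{-1}a(\chi_{s/\rho}X)$. The next two lemmas give matching upper and lower bounds in terms of limits of these functions.

**Lemma 8.** Let $p\in\mathcal A$ and $K<\infty$. Let $w_\nu\ge1$ be smooth and polynomially bounded, with $|H_bw_\nu|\le C_0w_\nu$. Let $\Omega_\nu$ be Borel sets with $\inf_{\Omega_\nu}w_\nu\to\infty$.

Assume that for any points $X_\nu\in\Omega_\nu$, chosen along any subsequence, a further subsequence of $V_{X_\nu,w_\nu(X_\nu)}$ converges locally uniformly to a polynomial $\Pi$ with $\mathfrak n(\Pi)\le K$.

Then for each $\varepsilon>0$ and all large $\nu$,
$$\|w_\nu U\|_{L^2(\Omega_\nu)}\le K\|(\mathcal L-i\lambda)U\|+\varepsilon\|w_\nu U\|\qquad(U\in\mathcal S,\ \lambda\in\mathbb R).$$

*Proof.* Write $w=w_\nu$. The field $w^{-1}H_b$ has a complete flow $\psi_sX=\chi_{t(s)}X$, which preserves the measure $w\,dX$. With $\widehat V=a/w-(H_bw)/(2w^2)$,
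$$(w^{-1}H_b+\widehat V)(w^{1/2}U)=w^{-1/2}(H_b+a)U.$$
Choose $\ell$ and $\zeta\in C_c^\infty(-\ell,\ell)$ with $\|\zeta\|=1$ and $K\|\zeta'\|\le\varepsilon/2$.

For $X\in\Omega_\nu$ and $|s|\le2\ell$, the bound on $H_bw$ gives $t(s)=O(1/w(X))$. Therefore $w(\psi_sX)/w(X)\to1$ and $w(X)t(s)\to s$, uniformly as $\nu\to\infty$. By hypothesis, $\widehat V(\psi_sX)$ is then within $o(1)$, on $[-2\ell,2\ell]$, of some $\Pi$ with $\mathfrak n(\Pi)\le K$. The error is uniform in $X\in\Omega_\nu$.

It follows that for large $\nu$, every $X\in\mathbb R^{2n}$ and every $\phi\in C_c^\infty(-\ell,\ell)$,
$$\|1_{\Omega_\nu}(\psi_sX)\phi\|\le K\|\phi'+\widehat V(\psi_sX)\phi\|+\tfrac\varepsilon2\|\phi\|.$$
Indeed, either the arc $\{\psi_sX:|s|<\ell\}$ misses $\Omega_\nu$, or we can move the origin of $s$ to a point of $\Omega_\nu$. Apply this to
$$\phi(s)=\zeta(s)\exp\Big(i\int_0^{t(s)}(\theta(\chi_tX)-\lambda)\,dt\Big)(w^{1/2}U)(\psi_sX),$$
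and take norms in $L^2(w\,dX)$. ∎

**Lemma 9.** Let $q$ be quadratic. Suppose that $\rho_\nu\to\infty$, that $|HX_\nu|/\rho_\nu\to\infty$, and that $V_{X_\nu,\rho_\nu}\to\Pi$ locally uniformly. Put $\lambda_\nu=b(X_\nu)$. For each $\phi\in C_c^\infty(\mathbb R)$ there are $u_\nu\in\mathcal S$ such that
$$\|u_\nu\|\to\|\phi\|,\qquad\rho_\nu^{-1}\|(q^w-i\lambda_\nu)u_\nu\|\to\|\phi'+\Pi\phi\|,$$
and $\liminf|X_\nu|^{-r}\|\Lambda^ru_\nu\|\ge\|\phi\|$ for every $r>0$.

*Proof.* Drop the index $\nu$, put $v=|HX|$, and define
$$J\phi=\Big(\frac{\rho v}{2\sqrt\pi}\Big)^{1/2}\int\phi(\rho t)e^{i\lambda t}g_{\chi_tX}\,dt.$$
With $\sigma((x,\xi),(y,\eta))=\xi\cdot y-x\cdot\eta$, a Gaussian integral gives
$$(g_X,g_Y)=e^{i\sigma(X,Y)/2-|X-Y|^2/4}.$$
For $t,t'=O(1/\rho)$, we have $|\chi_tX-\chi_{t'}X|=v|t-t'|(1+O(1/\rho))$.

Write $b(\cdot,\cdot)$ for the polarization of $b$. Since $\sigma(HX,Y)=-2b(X,Y)$ and $b(\chi_sX)=\lambda$,
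$$\lambda(t-t')+\tfrac12\sigma(\chi_tX,\chi_{t'}X)=\tfrac12\int_0^{t-t'}b(\chi_sX-X)\,ds=O(v^2|t-t'|^3).$$
Substitute $t=s/\rho$ and $t'=t-z/v$ in the double integral for $\|J\phi\|^2$. Since $\rho/v\to0$, dominated convergence gives
$$\|J\phi\|^2\to\frac1{2\sqrt\pi}\iint|\phi(s)|^2e^{-z^2/4}\,ds\,dz=\|\phi\|^2.$$
The same holds if $\phi$ is replaced on the left by functions converging uniformly to $\phi$, with supports in a fixed compact set.

Take $u_\nu=J\phi$. By (4) and integration by parts,
$$(q^w-i\lambda)J\phi=\rho J(\phi'+V_{X,\rho}\phi)+R,$$
where $R$ is defined like $J\phi$, with $\tau_{\chi_tX}h_{\chi_tX}$ in place of $g_{\chi_tX}$. On the support of the integrand, $a(\chi_tX)=O(\rho)$. So (7) gives
$$\|R\|^2\le C\rho^2v\iint|\phi(\rho t)\phi(\rho t')|\langle v(t-t')\rangle^{-2}dt\,dt'\le C\rho.$$
This proves the second limit.

Finally, $|Tu_\nu(Y)|\le Cv^{1/2}\sup_te^{-|Y-\chi_tX|^2/4}$, where $t=O(1/\rho)$. Here $v=O(|X|)$, $|X|\to\infty$ and $|\chi_tX-X|=o(|X|)$. So for each $\varepsilon>0$, the norm of $Tu_\nu$ outside $\{|Y-X|\le\varepsilon|X|\}$ tends to zero. The last assertion follows from (8). ∎

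For quadratic $q$ and $k\le k_0$, we need two facts about the splitting of §1.2. Since $LH^iY_j=0$ for $i<j$, expanding $e^{sH/\rho}$ gives
$$V_{D_\rho Y,\rho}(s)\to\Pi_Y(s)\quad\text{locally uniformly in }(s,Y).\tag{17}$$
Also, $LH^j$ vanishes on $E_{j+1}$ and is injective on $E_j\ominus E_{j+1}$. Induction on $j$ gives
$$|X_j|\le C\,m(X)^{j+1/2}\tag{18}$$
for $j<k$. If $E_{k+1}=\{0\}$, this holds for $j=k$ as well.

## 6. Proof of Theorem 1

We treat (i) and (iii) together. In case (i), let $\mathcal Z=\{Y:|Y_k|=1\}$. In both cases put
$$r=\frac2{2k+1},\qquad K_*=\sup_{Y\in\mathcal Z}\mathfrak n(\Pi_Y).$$

**Evaluation of $K_*$.** In case (iii), dividing $b(D_{\rho_\nu}Y^\nu)=0$ by $\rho_\nu^{2k+1}$ shows that $b(Y_k)=0$ for $Y\in\mathcal Z$. Conversely, $\mathcal Z$ contains every unit vector of $E_k\cap b^{-1}(0)$, and such vectors exist by minimality of $k_1$. In both cases, $Y\in\mathcal Z$ implies $Y_k\notin E_{k+1}$. Hence $LH^kY_k\ne0$, and in particular $HY_k\neq0$.

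Project the vector polynomial defining $\Pi_Y$ onto the direction of $LH^kY_k$. This gives
$$\Pi_Y\ge(|LH^kY_k|/k!)^2\pi^2$$
for some monic $\pi$ of degree $k$. By (16), $K_*\le\kappa_k(k!/\gamma)^r$, where $\gamma=\gamma_0$ in (i) and $\gamma=\gamma_1$ in (iii).

Conversely, fix a minimizing $Y_k$ and a real monic $\pi=\sum c_js^j$ of degree $k$. For $j<k$, let $Y_j$ be the projection of $(j!/k!)c_jH^{k-j}Y_k\in E_j$ onto $E_j\ominus E_{j+1}$. Then $\Pi_Y=(\gamma/k!)^2\pi^2$. This proves equality in case (i).

In case (iii) with $k=1$, the choice $Y=Y_1$ gives equality. If $b|_{E_k}$ is nondegenerate, choose $Z\in E_k$ with $b(Y_k,Z)\ne0$. For the $Y$ just constructed,
$$\rho^{-2k-1}b(D_\rho(Y+tZ))\to2t\,b(Y_k,Z)+t^2b(Z).$$
The left side therefore has a zero $t_\rho\to0$. So $Y\in\mathcal Z$, and equality follows again.

**Lower bound.** Let $Y\in\mathcal Z$ and $X_\nu=D_{\rho_\nu}Y^\nu$. In case (iii), take the sequences from the definition of $\mathcal Z$, so that $\lambda_\nu=0$. In case (i), take $Y^\nu=Y$ and $\rho_\nu=\nu$. Then
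$$|X_\nu|^r\sim\rho_\nu,\qquad|HX_\nu|\sim\rho_\nu^{k+1/2}|HY_k|.$$
By (17), Lemma 9 applies. Insert its functions in (1) and divide by $\rho_\nu$. This gives $\|\phi\|\le K\|\phi'+\Pi_Y\phi\|$, so $K\ge K_*$. The same functions show that (1) fails for any larger exponent.

**Upper bound.** Put $w=\langle X\rangle^r$, $U=Tu$ and $f=(q^w-i\lambda)u$. Fix $M\ge1$ and let
$$\Omega_\nu=\{|X|\ge\nu,\ m\le Mw\}.$$
In case (iii), also impose $|b|\le M\langle X\rangle$ in the definition of $\Omega_\nu$.

Let $X_\nu\in\Omega_\nu$ and $\rho_\nu=w(X_\nu)$. By (18) and $\rho_\nu^{k+1/2}=\langle X_\nu\rangle$, the points $D_{\rho_\nu}^{-1}X_\nu$ are bounded. Any subsequential limit $Y$ satisfies $X_\nu/\langle X_\nu\rangle\to Y_k$, so $|Y_k|=1$.

In case (iii) we also get $b(Y_k)=0$, hence $HY_k\ne0$. Thus $|\nabla b(X_\nu)|=|HX_\nu|\ge c|X_\nu|$ along the subsequence. Since $|b(X_\nu)|\le M\langle X_\nu\rangle$, moving a bounded distance along the line through $X_\nu$ in the direction $\nabla b(X_\nu)$ reaches $b^{-1}(0)$. This displacement does not change the limit $Y$.

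So $Y\in\mathcal Z$ in both cases. By (17), Lemma 8 and (11), for a sufficiently large $\nu$,
$$\|wU\|_{L^2(\Omega_\nu)}\le(1+\varepsilon)K_*\|f\|+C_\varepsilon\|u\|+\varepsilon\|wU\|.$$
The complement of $\Omega_\nu$ is covered by the following sets.

- On $\{|X|<\nu\}$, the norm of $wU$ is at most $C_\nu\|u\|$.
- On $\{m>Mw\}$, it is at most $CM^{-1}(\|f\|+\|u\|)$, by (3).
- In case (iii), on $\{|b|>M\langle X\rangle\}$, inequality (6) gives $w|U|\le M^{-1}(|Tf|+Cw\,(\omega*|U|))$. Since $r\le1$, the norm there is at most $M^{-1}(\|f\|+C\|wU\|)$.

Adding these bounds, with $C$ independent of $M$,
$$(1-\varepsilon-C/M)\|wU\|\le\big((1+\varepsilon)K_*+C/M\big)\|f\|+C_{\varepsilon,M}\|u\|.$$
By (8), estimate (1) holds for every $K>K_*$. This proves (i), (iii), and (ii) for $k_1\ge1$.

**The remaining cases of (ii).** If $k_1=0$, then $|q|\ge c|X|^2$. By (6),
$$\|\langle X\rangle^2U\|\le C(\|q^wu\|+\|\langle X\rangle U\|).$$
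Since $\langle X\rangle\le\varepsilon\langle X\rangle^2+C_\varepsilon$, this gives (1) with $r=2$. Testing on $g_X$ with $|X|\to\infty$ excludes $r>2$.

Suppose finally that $0\ne Y\in S$ and $b(Y)=0$. If $HY\neq0$, apply Lemma 9 with $X_\nu=\nu Y$, $\rho_\nu=\log\nu$ and $\Pi=0$. If $HY=0$, then $q(\cdot+\nu Y)=q$, so $\|q^wg_{\nu Y}\|$ is constant. In either case (1) fails for all $r>0$. ∎

## 7. Resolvent asymptotics

### Proof of Theorem 2

The space $\mathcal S$ is a core for $q^w$ [Hö, §4]. When $S=\{0\}$, the spectrum lies in $\{\operatorname{Re}z>0\}$ [HPS, Theorem 1.2.2]. It therefore suffices to estimate Schwartz functions.

**The exponent and the limit set.** The form $\rho^{-2k-1}b\circ D_\rho$ is polynomial in $1/\rho$. By Rellich's theorem [K, II §6], an analytic one-parameter family of real symmetric matrices has analytic eigenvalues and an analytic orthonormal eigenbasis. Thus, for large $\rho$,
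$$b(D_\rho Y)=\sum_i\beta_i(\rho)(Y\cdot e_i(\rho))^2,\qquad e_i(\rho)\to e_i.$$
Here either $\beta_i\equiv0$, in which case we put $d_i=-\infty$, or $\beta_i\sim c_i\rho^{d_i}$ with $c_i\ne0$ and an integer $d_i\le2k+1$. Let $d$ be the largest $d_i$ with $c_i>0$.

This integer exists and is at least $2$. If $b(Y)>0$ for some $Y\in E_1$, then $D_\rho^{-1}(\rho^{3/2}Y)$ is bounded, so $d\ge3$. Otherwise there is $0\ne Y\in E_1$ with $b(Y)=0$. Since $S=\{0\}$, we have $HY\ne0$, so $b(Y,Z)>0$ for some $Z$. The points $\rho^{3/2}Y+\rho^{1/2}Z$ then show that $d\ge2$.

Put $\beta(Y)=\sum_{d_i=d}c_i(Y\cdot e_i)^2$. We claim that
$$\mathcal G=\{Y:\ \beta(Y)\ge1,\ \ Y\cdot e_i=0\text{ whenever }d_i>d\}.$$
For $d_i>d$ we have $\rho^{-d}\beta_i\to-\infty$. So every limit of points satisfying $b(D_\rho Y^\rho)\ge(1-o(1))\rho^d$ belongs to the right side. Conversely, let $Y$ belong to the right side. Multiplying $\sum_i(Y\cdot e_i)e_i(\rho)$ by a factor $1+o(1)$ gives points $Y^\rho\to Y$ with $b(D_\rho Y^\rho)=\beta(Y)\rho^d$ for all large $\rho$. This proves the claim.

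From now on put $\rho=\lambda^{1/d}$ and $K_+=\sup_{Y\in\mathcal G}\mathfrak n(\Pi_Y)>0$.

**Lower bound.** By monotonicity of $\mathfrak n$, it suffices to consider $Y\in\mathcal G$ with $\beta(Y)=1$. Let $X=D_\rho Y^\rho$, so that $b(X)=\lambda$.

We have $|X|\ge c\rho^{3/2}$. For $d\ge3$ this follows from $b(X)\le C|X|^2$. For $d=2$ we have $b\le0$ on $E_1$, so
$$\rho^2=b(X)\le C|X_0||X|\le C\rho^{1/2}|X|.$$
Since $\ker H\cap\ker L=\{0\}$ and $|LX|=O(\rho^{1/2})$, it follows that $|HX|\ge c\rho^{3/2}$. Lemma 9 and (17) give
$$\liminf_{\lambda\to+\infty}\rho\|(q^w-i\lambda)^{-1}\|\ge K_+.\tag{19}$$

**Upper bound.** Put $U=Tu$ and $f=(q^w-i\lambda)u$. Fix $M\ge1$ and set
$$\Omega=\{m\le M\rho,\ b\ge(1-\rho^{-1/4})\lambda\}.$$
On $\{m\le M\rho\}\setminus\Omega$ we have
$$\lambda-b\ge\rho^{-1/4}\lambda\ge\rho^{7/4},\qquad(1+a)^{1/2}+|\nabla b|\le C_M\rho^{-1/4}(\lambda-b).\tag{20}$$
Since $a\le m$, only the bound on $\nabla b$ needs proof. For a unit vector $e$, (18) shows that $D_\rho^{-1}(X+\rho^{1/2}e)$ is bounded. Hence $b(X+\rho^{1/2}e)\le C_M\lambda$. Taking $e$ along $\nabla b(X)$ gives
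$$\rho^{1/2}|\nabla b|\le C_M\lambda+(\lambda-b),$$
which proves (20).

Use (6) and (20) on this set, and (3) on $\{m>M\rho\}$. We obtain
$$\rho\|U\|_{L^2(\Omega^c)}\le(C/M+o(1))\|f\|+o(\rho)\|u\|.\tag{21}$$

By (18), $D_{m(X)}^{-1}X$ is bounded, so $b\le Cm^d$ everywhere. Thus $m\ge c\rho$ on $\Omega$. Together, (3) and (21) give $\rho\|u\|\le C\|f\|$ for large $\lambda$. By (19), $K_+<\infty$.

For $X\in\Omega$, the points $D_\rho^{-1}X$ are bounded, and their limits as $\rho\to\infty$ lie in $\mathcal G$. Apply Lemma 8 with the constant weights $w_\nu=\rho_\nu$, along any sequence $\lambda_\nu\to\infty$. With (11), this gives, for large $\lambda$,
$$\rho\|U\|_{L^2(\Omega)}\le(1+\varepsilon)K_+\|f\|+(C_\varepsilon+\varepsilon\rho)\|u\|.$$
Add (21). Let $\lambda\to\infty$, then $M\to\infty$ and $\varepsilon\to0$. ∎

### Proof of Theorem 6

The closure of $P$ on $C_c^\infty$ is maximal accretive (see [ABL, Theorem 1.1]), and $\operatorname{Re}P\ge1$. So the resolvent exists on $i\mathbb R$. Since $P$ has real coefficients, it suffices to take $\lambda=\rho^2\to+\infty$.

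Put $K=\sup_{c>0}\mathfrak n(cs^2+c^{-1})$. It is finite, because $\mathfrak n(cs^2+c^{-1})\le\min(c,\kappa_1c^{-1/3})$.

Let $y=(v,\eta)$. The symbol has $a=|y|^2$ and $b=v\cdot\xi-\nabla\Phi\cdot\eta$, and belongs to $\mathcal A$. We have
$$H_by=-(\nabla\Phi,\xi),\qquad H_b^2y=-(\Phi''v,\Phi''\eta).$$
So Theorem 5 applies with $N=2$.

Define $\Omega$ as in the preceding proof. On $\{m\le M\rho\}$ we have $|\nabla b|\le C_M\rho^{3/2}$, so (20) and (21) hold. On $\Omega$, the vectors $y_0=\rho^{-1/2}y$ and $y_1=\rho^{-3/2}H_by$ are bounded, and
$$V_{X,\rho}(s)=|y_0+sy_1|^2+o(1)$$
locally uniformly in $s$. Since $b$ is the symplectic product of $y$ and $H_by$, up to sign,
$$1-o(1)\le\rho^{-2}b\le|y_1|\operatorname{dist}(y_0,\mathbb Ry_1).$$
Every limit polynomial is therefore at least $c(s-s_0)^2+c^{-1}$ for some $c>0$ and $s_0\in\mathbb R$. Lemma 8, (11) and (21) give $\limsup\rho\|(P-i\lambda)^{-1}\|\le K$.

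For the lower bound, fix $c>0$ and nonzero functions $\psi\in C_c^\infty$ and $\varphi\in\mathcal S(\mathbb R)$. Take
$$u=e^{i\sqrt c\,\rho^{3/2}x_1}\,\psi(x,v_2,v_3,\dots)\,\varphi(z),\qquad z=\sqrt{c\rho}\,v_1-\rho.$$
In $(P-i\lambda)u$, the terms containing $\nabla\Phi$, a derivative of $\psi$, or $v_j^2$ with $j\ge2$ have norm $O(\rho^{1/2})\|u\|$. Hence
$$\frac{\|(P-i\lambda)u\|}{\rho\|u\|}\to\frac{\|(cD_z^2+iz+c^{-1})\varphi\|}{\|\varphi\|}.$$
After Fourier transformation and reflection, the operator on the right is $\partial_s+cs^2+c^{-1}$. Optimizing over $\varphi$ and $c$ completes the proof. ∎
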